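# Fractional Fisher–KPP fronts up to a vanishing error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabré and Roquejoffre proved that Fisher–KPP fronts with fractional diffusion spread exponentially fast. The best later result locates the level sets up to a small relative error. We locate them up to an absolute error that tends to zero exponentially, in every dimension and for every order of diffusion. For the fractional Laplacian, the level sets approach spheres with an explicit centre. We find the form of the radius, including a universal logarithmic correction, and the sharp rate of symmetrization. For the general kernels and $C^1$ reactions of the original theorem, we determine the front position up to a constant factor.

## 1. Introduction

Let $N\ge1$ and $0<\alpha<1$, and put
$$\beta=2\alpha,\qquad d=N+\beta,\qquad \langle x\rangle=(1+|x|^2)^{1/2}.$$
We study the mild solution of
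$$u_t+Au=f(u)\quad(t>0,\ x\in\mathbb R^N),\qquad u(0,\cdot)=u_0,\tag{1.1}$$
where $0\le u_0\le1$ is measurable and not almost everywhere zero. For $\lambda\in(0,1)$, let $E_\lambda(t)=\{x:u(t,x)=\lambda\}$. The standing assumptions are as follows.

**(K)** $e^{-tA}$ is convolution with a continuous probability density $p(t,\cdot)$, and
$$B^{-1}\frac{t}{t^{d/\beta}+|x|^d}\le p(t,x)\le B\frac{t}{t^{d/\beta}+|x|^d}.$$

**(F)** $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f>0$ on $(0,1)$, and $f'(0)=1$.

Any $f'(0)>0$ reduces to $f'(0)=1$ by rescaling. We assume neither concavity nor $f(u)\le u$.

### 1.1 Previous results

- Cabré and Roquejoffre [CR1, CR2] proved that $|x|=e^{t/d+o(t)}$ on $E_\lambda(t)$, under (K), for concave $f$ and compactly supported $u_0$. For $N=1$, $A=(-\Delta)^{1/2}$ and $f=u-u^2$, they obtained $|x|\asymp e^{t/2}$.
- Cabré, Coulon and Roquejoffre [CCR] obtained constant-factor bounds for $(-\Delta)^\alpha$ with logistic reaction, also in periodic media. Hu [Hu1, Hu2] recently proved such bounds on lattices and for bounded heavy-tailed kernels on the line. Leading-order limit theorems for related branching processes are in [RSZ].
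- The most precise result I know is due to Roquejoffre and Tarfulea [RT, Theorem 1.3]. For $(-\Delta)^\alpha$ and smooth KPP reactions, there are $q_\lambda,\delta>0$ such that
$$|x|=q_\lambda e^{t/d}\big(1+O(e^{-\delta t})\big)\quad\text{on }E_\lambda(t).\tag{1.2}$$

The absolute error in (1.2) may be exponentially large. The authors of [RT] point out that "lower order (but still exponentially growing) terms may prevent a full symmetrization". Jones's reflection argument [CR2, Remark 1.7] bounds the deviation from a sphere. It neither makes this deviation vanish nor locates the sphere.

For the ordinary Laplacian, the front is known up to $o(1)$ [Br, RRR], and the level sets need not approach spheres [Ro].

### 1.2 New results

The first theorem holds in the full generality of the main theorem of [CR1]. Let $\theta:\mathbb R\to(0,1)$ solve $\theta'=f(\theta)$, and put $\varrho(t)=\theta(-t)^{-1/d}$.

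**Theorem 1.** *Assume (K), (F) and $u_0\le C\langle x\rangle^{-d}$. For each $\lambda\in(0,1)$ there is $C_\lambda$ such that, for large $t$,*
$$u(t,x)>\lambda\ \text{ if }|x|\le C_\lambda^{-1}\varrho(t),\qquad u(t,x)<\lambda\ \text{ if }|x|\ge C_\lambda\varrho(t).$$
*Moreover, $\varrho(t)\asymp e^{t/d}$ if and only if $\int_y^{1/2}\big(\frac1{f(z)}-\frac1z\big)dz$ stays bounded as $y\downarrow0$. In that case*
$$u(t,x)\le C\langle e^{-t/d}x\rangle^{-d}\qquad(t\ge0).\tag{1.3}$$

Since $\varrho(t)=e^{t/d+o(t)}$, this contains the theorem of [CR1]. If $f(z)=z(1-a/|\log z|)$ near $0$, then $\varrho(t)\asymp t^{-a/d}e^{t/d}$. So the scale $e^{t/d}$ can be wrong even for concave $f$.

The main results require more smoothness.

**(S)** In addition to (F), $f\in C^\infty([0,1])$ and $f'(1)<0$. The datum $u_0$ has compact support. The operator is
$$Ag(x)=\tfrac12\int\big(2g(x)-g(x+z)-g(x-z)\big)J(z)\,dz,$$
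where $J\in C^\infty(\mathbb R^N\setminus\{0\})$ is positive, even and homogeneous of degree $-d$.

These operators satisfy (K), by [CK] and scaling. The fractional Laplacian corresponds to $J=c_\beta|x|^{-d}$, where
$$c_s=-\frac{2^s\,\Gamma((N+s)/2)}{\pi^{N/2}\,\Gamma(-s/2)}.$$
Note that $c_s>0$ for $0<s<2$, and $c_2=0$. Define
$$R=e^{t/d},\qquad M=\int_0^\infty e^{-t}\!\int u(t,y)\,dy\,dt,\qquad H(\lambda)=\lambda\exp\int_0^\lambda\Big(\frac1{f(z)}-\frac1z\Big)dz,$$
and let $\Lambda$ be the finite set $\{n+k\beta:n,k\in\mathbb N_0\}\cap[0,d)$. By (1.3), $0<M<\infty$. Under (S) we normalize $\theta(s)\sim e^s$ as $s\to-\infty$, so that $\theta(\log H(\lambda))=\lambda$.

**Theorem 2.** *Assume (S). There are functions $U_\gamma(t,\xi)$, $\gamma\in\Lambda$, smooth in $\xi\ne0$ and polynomial in $t$ of degree at most $\gamma/\beta$, such that $U_0(\xi)=\theta(\log(MJ(\xi)))$ and*
$$u(t,R\xi)=\sum_{\gamma\in\Lambda}R^{-\gamma}U_\gamma(t,\xi)+O(R^{-\sigma}|\xi|^{-d})\tag{1.4}$$
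*as $t\to\infty$, for every $\sigma<d$, uniformly for $\xi$ away from $0$.*

*For large $t$, the level set is a smooth radial graph, $E_\lambda(t)=\{r_\lambda(t,\omega)\omega:|\omega|=1\}$. For every $\sigma<d$, uniformly in $\omega$,*
$$r_\lambda(t,\omega)=\sum_{\gamma\in\Lambda}P_\gamma(t,\omega)R^{1-\gamma}+O(R^{1-\sigma}),\qquad P_0=\Big(\frac{MJ(\omega)}{H(\lambda)}\Big)^{1/d}.\tag{1.5}$$
*Each $P_\gamma$ is smooth in $\omega$ and polynomial in $t$ of degree at most $\gamma/\beta$.*

Because $d>1$, the error in (1.5) tends to zero exponentially when $\sigma$ is close to $d$.

For the fractional Laplacian we identify the geometry. Write $\mathrm{pv}\!\int=\lim_{L\to\infty}\int_{|y|<L}$, and set
$$\rho=\Big(\frac{c_\beta M}{H(\lambda)}\Big)^{1/d}e^{t/d},\qquad x_*=\frac1M\int_0^\infty e^{-t}\,\mathrm{pv}\!\!\int y\,u(t,y)\,dy\,dt,$$
$$Q(\omega)=\frac1M\int_0^\infty e^{-t}\,\mathrm{pv}\!\!\int\Big((y\cdot\omega)^2-\frac{|y|^2}N\Big)u(t,x_*+y)\,dy\,dt.$$

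**Theorem 3.** *Assume (S) with $A=(-\Delta)^\alpha$. Then $x_*$ and $Q$ are well defined, and the following hold.*

*(a) There are $\delta>0$ and polynomials $q_k$ of degree at most $k$ such that, uniformly for $x\in E_\lambda(t)$,*
$$|x-x_*|=\rho+\sum_{1\le k\le1/\beta}q_k(\log\rho)\,\rho^{1-k\beta}+O(e^{-\delta t}).$$
*The sum is empty if $\beta>1$. If $\beta\le1$, then $q_1(X)=-(c_{2\beta}/c_\beta)X+\mathrm{const}$.*

*(b) Let $N\ge2$, and let $\mathrm w_\lambda(t)$ be the infimum of the widths of all spherical shells, with any centre, that contain $E_\lambda(t)$. Then*
$$\lim_{t\to\infty}\rho\,\mathrm w_\lambda(t)=\frac{d+2}2\Big(\max_{|\omega|=1}Q-\min_{|\omega|=1}Q\Big).$$
*The limit is positive when $u_0$ is the indicator of an ellipsoid that is not a ball.*

*(c) If $N=1$, $\alpha=\frac12$ and $f=u-u^2$, then for large $t$ the set $E_\lambda(t)$ consists of two points. For every $\varepsilon>0$, they satisfy*
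$$x_\lambda^\pm(t)=x_*\pm\left(\sqrt{\frac{M(1-\lambda)}{\pi\lambda}}\;e^{t/2}-\frac1{\sqrt{\lambda(1-\lambda)}}\right)+O\big(e^{-(1/2-\varepsilon)t}\big).$$

Thus the exponentially growing terms mentioned in [RT] occur exactly when $\alpha<1/2$. The first is a delay $(c_{2\beta}/c_\beta)\rho^{1-\beta}\log\rho$, whose coefficient does not depend on $f$, $u_0$ or $\lambda$. All these terms are radial, and full symmetrization holds at the optimal rate $e^{-t/d}$.

**Method and credit.** The barriers in Section 2 are solutions of the reaction ODE with a slightly changed clock. This develops an idea used in [HR, CCR, BGHP]. The variable $\xi=x/R$ and the leading profile come from [CCR, RT]. For bounded kernels, the analogue of $M$ appears as a tail coefficient in [Hu2]. Building a multi-term approximate solution and then proving its stability is also the strategy of [NRR] for the Laplacian.

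The new ingredient is the induction in Section 4. Long jumps act on the unknown remainder through finitely many moments, which determine the free constants of the expansion. Short jumps are handled by the maximum principle.

## 2. Proof of Theorem 1

We use the comparison principle for (1.1); see [CR2, §2].

The Lévy measure of the semigroup is the vague limit of $p(t,z)\,dz/t$ away from $0$, as $t\downarrow 0$. It is therefore at most $B|z|^{-d}dz$. By the Lévy–Khintchine form of the generator [Sa, Corollary 8.9 and Theorem 31.5], every $\varphi\in C_0^2$ lies in the domain of $A$, and $|A\varphi|\le C\mathcal M\varphi$, where
$$\mathcal M\varphi(x)=\sup_{B_1(x)}\big(|\nabla\varphi|+|D^2\varphi|\big)+\int_{|z|>1}\frac{|\varphi(x+z)-\varphi(x)|}{|z|^d}\,dz.$$
Changing variables, and using $|z|\le|z|^{\beta/2}$ for $|z|\le1$, gives
$$|A[\varphi(\cdot/L)](x)|\le CL^{-\beta/2}\,(\mathcal M\varphi)(x/L)\qquad(L\ge1).\tag{2.1}$$

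Extend $f$ to a Lipschitz $C^1$ function on $\mathbb R$ with $f(2)<0$. Fix $y_0\in(0,\lambda)$ such that $f(y)\ge\frac34y$ on $[0,y_0]$. Take $m_-\in(\lambda,1)$ and $m_+=2$. Choose $g_\pm\in C^1([0,m_\pm])$, positive on $(0,m_\pm)$, such that
$$g_\pm=f\text{ on }[0,y_0],\qquad \pm(g_\pm-f)\ge0,\qquad g_\pm(m_\pm)=0>g_\pm'(m_\pm).$$
Since $f(m_\pm)\ne0$, there is $c>0$ with
$$g_\pm(y)+|g_\pm(y)-f(y)|\ge cy\qquad(0\le y\le m_\pm).\tag{2.2}$$

Let $\Theta_\pm'=g_\pm(\Theta_\pm)$ with $\Theta_\pm(0)=y_0$. On $(-\infty,0]$, both functions equal the same translate of $\theta$. Define $\ell(x)\ge0$ and $\psi_s^\pm$ by
$$\Theta_\pm(-\ell(x))=y_0\langle x\rangle^{-d},\qquad \psi^\pm_s(x)=\Theta_\pm(s-\ell(x)).$$

**Lemma 2.1.** *There are $C,\delta>0$ such that $\mathcal M\psi_s^\pm\le Ce^{-\delta s}\psi_s^\pm$ for all $s\ge0$.*

*Proof.* We drop the signs and let $\delta$ decrease from line to line. The function $s\mapsto\psi_s(x)$ solves $y'=g(y)$ with initial value $y_0\langle x\rangle^{-d}$, and $g(y)/y\to1$ as $y\to0$. Hence, for every $\varepsilon\in(0,1)$,
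$$C_\varepsilon^{-1}\min\big(1,e^{(1-\varepsilon)s}\langle x\rangle^{-d}\big)\le\psi_s(x)\le C_\varepsilon\min\big(1,e^{(1+\varepsilon)s}\langle x\rangle^{-d}\big).\tag{2.3}$$
Also $\ell(x)\le\frac43d\log\langle x\rangle$ and $g'(m)<0$. Therefore
$$\psi_s(x)\ge y_0\quad\text{and}\quad m-\psi_s(x)\le Ce^{-\delta s}\qquad\text{if }\langle x\rangle\le e^{s/(2d)}.\tag{2.4}$$

From $\nabla\ell=d\,\frac{\psi_0}{g(\psi_0)}\nabla\log\langle x\rangle$ we get $|D^k\ell|\le C\langle x\rangle^{-k}$ for $k=1,2$. Since $|\Theta''|\le C\Theta'$, it follows that
$$|D^k\psi_s(y)|\le C\langle x\rangle^{-k}g(\psi_s(x))\qquad\text{for }|y-x|\le\max(1,\langle x\rangle/2).$$
So the supremum in $\mathcal M\psi_s(x)$ and the jumps with $|z|\le\langle x\rangle/2$ contribute at most $C\langle x\rangle^{-\beta/2}g(\psi_s(x))$. This is at most $Ce^{-\delta s}\psi_s(x)$: use (2.4) where it applies, and $g(y)\le Cy$ elsewhere.

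Let $I$ be the contribution of the remaining jumps. If $\langle x\rangle\le e^{s/(4d)}$, split according to whether $\langle x+z\rangle\le e^{s/(2d)}$. Then (2.4) gives
$$I\le Ce^{-\delta s}+Ce^{-\beta s/(2d)}\le Ce^{-\delta s}\psi_s(x).$$
If $\langle x\rangle>e^{s/(4d)}$, use
$$I\le C\langle x\rangle^{-\beta}\psi_s(x)+C\min\big(\langle x\rangle^{-\beta},\ \|\psi_s\|_{L^1}\langle x\rangle^{-d}\big).$$
By (2.3), $\|\psi_s\|_{L^1}\le Ce^{(1+\varepsilon)Ns/d}$. Choose $\varepsilon$ with $(1+\varepsilon)N/d<1-\varepsilon$. The lower bound in (2.3) then gives $I\le Ce^{-\delta s}\psi_s(x)$. ∎

Let $v^\pm(t,x)=\psi^\pm_{s_\pm(t)}(x/L)$, where $s_\pm\ge0$ solves $s_\pm'=1\pm\frac12e^{-\delta s_\pm}$. Then $s_\pm(t)=t+O(1)$. By (2.1), (2.2) and Lemma 2.1,
$$\pm\big(v^\pm_t+Av^\pm-f(v^\pm)\big)\ge e^{-\delta s_\pm}\big(\tfrac c2-CL^{-\beta/2}\big)v^\pm\ge0$$
for a large fixed $L$. By (2.3) and (2.4), $u_0\le v^+(0,\cdot)$ if $s_+(0)$ is large.

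For the lower barrier, (K) gives $u(1,\cdot)\ge p(1,\cdot)*u_0\ge\varepsilon\psi_0(\cdot/L)$ for some $\varepsilon\in(0,1)$. We may assume $L$ was chosen so that $|A[\psi_0(\cdot/L)]|\le\frac14\psi_0(\cdot/L)$. Then $\varepsilon e^{(t-1)/2}\psi_0(x/L)$ is a subsolution until the time $t_0$ at which its prefactor equals $1$. Thus $u(t_0,\cdot)\ge\psi_0(\cdot/L)$, and we take $s_-(t_0)=0$. Comparison gives
$$\Theta_-\big(t-C-\ell(x/L)\big)\le u(t,x)\le\Theta_+\big(t+C-\ell(x/L)\big).\tag{2.5}$$
The lower bound holds for $t\ge t_0$ and the upper bound for $t\ge0$.

Hence $u>\lambda$ if $\ell(x/L)\le t-C'$, and $u<\lambda$ if $\ell(x/L)\ge t+C'$. Since $\theta(-t\pm C)\asymp\theta(-t)$, this proves the first assertion. The criterion follows from
$$t+\log\theta(-t)=\int_{\theta(-t)}^{1/2}\Big(\frac1{f(z)}-\frac1z\Big)dz+\mathrm{const}.$$
When it holds, $\Theta_+(s)\le Ce^s$ and $e^{-\ell(x)}\le C\langle x\rangle^{-d}$, so (2.5) gives (1.3). ∎

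## 3. Profiles and formal solutions

From now on assume (S). Re-extend $f$ from $[0,1]$ to a function in $C_c^\infty(\mathbb R)$. Since $\|\partial^jp(t,\cdot)\|_{L^1}\le C_jt^{-|j|/\beta}$, the usual bootstrap in Duhamel's formula shows that $u$ is a classical solution for $t>0$, with all $x$-derivatives bounded on $\{t\ge1\}$. Outside $\operatorname{supp}u_0$, it is continuous up to $t=0$.

Sums over $\gamma$ or $\nu$ run over $\Lambda$. We write $g=O_*(|\xi|^a)$ if $\partial^jg=O(|\xi|^{a-|j|})$ for every multi-index $j$. Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $0$ on $B_1$ and to $1$ outside $B_2$.

### 3.1 Near and far jumps

For $x\neq0$, split $A=A_{\rm n}+A_{\rm f}$. The near part $A_{\rm n}g(x)$ contains the jumps $|z|\le|x|/2$, and
$$A_{\rm f}g(x)=\int_{|x-y|>|x|/2}\big(g(x)-g(y)\big)J(x-y)\,dy.$$
Both parts scale under dilations as $A$ does. Moreover,
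$$|A_{\rm n}g(x)|\le C|x|^{2-\beta}\sup_{|y-x|\le|x|/2}|D^2g(y)|.\tag{3.1}$$

**Lemma 3.1.** *Let $0\le a<N$, $s\ge0$ and $0<s'<s+\beta$. Suppose $v=O(|\xi|^{-a})$ for $|\xi|\le1$ and $v=O(|\xi|^{-d-s})$ for $|\xi|\ge1$. Then $A_{\rm f}v=O(|\xi|^{-a-\beta})$ for $|\xi|\le1$, and*
$$A_{\rm f}v(\xi)=-\sum_{|j|<s'}\frac{(-1)^{|j|}}{j!}\Big(\int y^jv\,dy\Big)\partial^jJ(\xi)+O(|\xi|^{-d-s'})\qquad(|\xi|\ge1).$$
*The constants depend linearly on the constant in the hypothesis. If the hypotheses hold with $O_*$, then the conclusions hold for $Av$ with $O_*$.*

*Proof.* The first bound follows from $|v(y)|\le C|y|^{-a}$ by scaling.

Let $|\xi|\ge1$. The term containing $v(\xi)$ and the integral over $|y|>|\xi|/2$ are both $O(|\xi|^{-d-s-\beta})$. For $|y|\le|\xi|/2$, Taylor's formula for $J(\xi-y)$, keeping the terms $|j|<s'$, has error $O(|y|^{s'}|\xi|^{-d-s'})$. We have $\int|y|^{s'}|v|<\infty$. So both this error and the cost of extending the moments to $\mathbb R^N$ are $O(|\xi|^{-d-s'})$.

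For the last assertion, fix $\xi_0\ne0$ and let $\zeta=\chi(4\,\cdot/|\xi_0|)$. Then
$$\partial^iAv(\xi_0)=A\partial^i(\zeta v)(\xi_0)-\int\partial^iJ(\xi_0-y)\,(1-\zeta(y))v(y)\,dy.$$
Bound the first term using $|Ag|\le C|\xi_0|^{-\beta}\|g\|_\infty+C|\xi_0|^{2-\beta}\|D^2g\|_\infty$. Treat the second as above, with $\partial^iJ$ in place of $J$. ∎

### 3.2 Tails

The symbol of $A$ is homogeneous of degree $\beta$ and smooth away from $0$. Hence $-A^{k+1}\delta_0$ coincides away from $0$ with a smooth function $J_k$, homogeneous of degree $-d-k\beta$ [Hö, §7.1]. We have $J_0=J$. For the fractional Laplacian, $J_k=c_{(k+1)\beta}|\xi|^{-d-k\beta}$. Put
$$\mathcal H_\nu=\operatorname{span}\{\partial^jJ_k:|j|+k\beta=\nu\}.$$
This is a finite-dimensional space of functions homogeneous of degree $-d-\nu$.

Suppose $g=\sum_{\nu<\sigma}h_\nu+O(|\xi|^{-d-\sigma})$ at infinity, with $h_\nu\in\mathcal H_\nu$. Then the $h_\nu$ are unique. We call them the *tails* of $g$ and write $\tau_\nu g=h_\nu$.

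For $\gamma\ge0$, let $\mathcal P_\gamma$ be the space of $U\in C^\infty(\mathbb R^N\setminus\{0\})$ such that, for every $\varepsilon>0$,
$$U=O_*(|\xi|^{-\gamma-\varepsilon})\quad(|\xi|\le1),\qquad U=\sum_{\nu\in\Lambda}\tau_\nu U+O_*(|\xi|^{-2d+\varepsilon})\quad(|\xi|\ge1).$$
Let $\mathcal P_\gamma[t]$ denote the polynomials in $t$ with coefficients in $\mathcal P_\gamma$. A product of elements of $\mathcal P_\gamma$ and $\mathcal P_{\gamma'}$ lies in $\mathcal P_{\gamma+\gamma'}$, and all its tails vanish.

**Lemma 3.2.** *If $\gamma<N$, then $A\mathcal P_\gamma\subset\mathcal P_{\gamma+\beta}$. Moreover, $A(\chi\partial^jJ_k)\in\mathcal P_0$, and the tails of $A(\chi\partial^jJ_k)-\chi\partial^jJ_{k+1}$ are linear combinations of the $\partial^iJ$.*

*Proof.* Let $\hat G\in C_c^\infty$ equal $1$ near $0$. The Fourier transform of $\partial^jA^{k+1}(G-\delta_0)$ is a smooth symbol. So, away from $0$, this distribution is smooth and rapidly decreasing with all its derivatives. Thus
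$$\chi\partial^jJ_k=-\partial^jA^{k+1}G+S_{j,k}$$
with $S_{j,k}$ a Schwartz function. Consequently
$$A(\chi\partial^jJ_k)=\chi\partial^jJ_{k+1}-S_{j,k+1}+AS_{j,k}.$$
Lemma 3.1 applied to $S_{j,k}$ proves the second statement. For general $U\in\mathcal P_\gamma$, apply Lemma 3.1 to $U-\chi\sum_\nu\tau_\nu U$, with $a=\gamma+\varepsilon$, $s=d-\varepsilon$ and $s'=d$. ∎

### 3.3 The transport equations

Let $U_0=\theta(\log(MJ))$ and $\phi=f(U_0)$. All derivatives of $\theta$ are bounded, and $\theta^{(k)}(s)=e^s+O(e^{2s})$ as $s\to-\infty$. Hence $U_0,\phi\in\mathcal P_0$, and both equal $MJ+O_*(|\xi|^{-2d})$ at infinity. For smooth $F$, multiplication by $F(U_0)$ preserves $\mathcal P_\gamma$ and multiplies tails by $F(0)$. From $\theta'=f(\theta)$ and $(\log f(\theta))'=f'(\theta)$ we get
$$\xi\cdot\nabla U_0=-d\,\phi,\qquad \xi\cdot\nabla\phi=-d\,f'(U_0)\phi,\tag{3.2}$$
$$|\partial^j(\phi^{\pm1})|\le C_j|\xi|^{-|j|}\phi^{\pm1},\qquad \phi\asymp|\xi|^{d|f'(1)|}\ \text{ on }B_1.\tag{3.3}$$

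From here on, $\partial_t$ means the derivative at fixed $\xi$, and a subscript $t$ means the derivative at fixed $x$. Define
$$\mathcal L_\gamma=\partial_t-\tfrac1d(\gamma+\xi\cdot\nabla)-f'(U_0).$$
By homogeneity of the tails,
$$\tau_\nu\mathcal L_\gamma U=\Big(\partial_t+\frac{\nu-\gamma}d\Big)\tau_\nu U.\tag{3.4}$$

**Lemma 3.3.** *Let $0<\gamma\in\Lambda$, $G\in\mathcal P_\gamma[t]$ and $h\in\mathcal H_\gamma$. There is a unique $U\in\mathcal P_\gamma[t]$ with $\mathcal L_\gamma U=G$ and $\tau_\gamma U|_{t=0}=h$. If $G=0$, then $U=\phi h/(MJ)$. If $G$ has degree at most $k$ in $t$ and its tails have degree at most $k-1$, then $U$ has degree at most $k$.*

*Proof.* By (3.2), the time-independent solutions of $\mathcal L_\gamma U=0$ are the functions $\phi Y$ with $Y$ homogeneous of degree $-\gamma$. Such a solution is asymptotic to $MJY$ at infinity. In particular, $\phi h/(MJ)$ is a solution in $\mathcal P_\gamma$ whose only tail is $h$.

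For uniqueness, suppose $G=0$ and $h=0$. Then $\tau_\gamma U\equiv0$ by (3.4). The leading coefficient of $U$ in $t$ is a time-independent solution with zero $\tau_\gamma$, so it vanishes. Thus $U=0$.

For existence, solve $(\partial_t+\frac{\nu-\gamma}d)a_\nu=\tau_\nu G$ in $\mathcal H_\nu$-valued polynomials, with $a_\gamma(0)=h$. The degree rises only for $\nu=\gamma$, and then by one. After subtracting $\chi\sum a_\nu$ from the unknown, we may assume that $h=0$ and that $G$ has zero tails. Set
$$U(t,\xi)=d\,\phi(\xi)\int_1^\infty r^{\gamma-1}\,(G/\phi)(t-d\log r,\,r\xi)\,dr.$$
The coefficients of $G/\phi$ are $O_*(|\xi|^{-d+\varepsilon})$ at infinity, and $\gamma<d$. So the integral converges, and the coefficients of $U$ are $O_*(|\xi|^{-2d+\varepsilon})$ at infinity.

For $|\xi|\le1$, split the integral at $r=1/|\xi|$. On the first part, $\phi(\xi)\le C\phi(r\xi)$ by (3.3). On the second, use the decay of $G/\phi$. Both parts are $O(|\xi|^{-\gamma-\varepsilon})$, and (3.3) gives the corresponding derivative bounds. Finally, (3.2) and differentiation under the integral give $\mathcal L_\gamma U=G$. ∎

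A *formal solution of order $\sigma<d$* is a family $U_\gamma\in\mathcal P_\gamma[t]$, $\gamma<\sigma$, with $U_0$ as above, such that for $\gamma>0$
$$\mathcal L_\gamma U_\gamma=F_\gamma-AU_{\gamma-\beta},\qquad F_\gamma=\sum_{n\ge2}\frac{f^{(n)}(U_0)}{n!}\sum_{\substack{\gamma_1+\dots+\gamma_n=\gamma\\ \gamma_i>0}}U_{\gamma_1}\cdots U_{\gamma_n}.\tag{3.5}$$
Here $U_{\gamma-\beta}=0$ if $\gamma-\beta\notin\Lambda$.

Since $\gamma-\beta<N$, Lemmas 3.2 and 3.3 extend any formal solution to any higher order below $d$. Each new term has a free parameter $\tau_\gamma U_\gamma|_{t=0}\in\mathcal H_\gamma$. The tails of $F_\gamma$ vanish. Hence $\deg_tU_\gamma\le\gamma/\beta$ by induction, and
$$\Big(\partial_t+\frac{\nu-\gamma}d\Big)\tau_\nu U_\gamma=-\tau_\nu AU_{\gamma-\beta}.\tag{3.6}$$
This identity also holds for $\gamma=0$.

## 4. The solution follows a formal solution

Throughout, $\xi=x/R$, and tails are taken in the variable $\xi$. On the profiles $U_\gamma$, the operator $A$ acts in $\xi$. On functions of $(t,x)$ it acts in $x$, which produces an extra factor $R^{-\beta}$.

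Write $X\preceq Y$ if, for every $\varepsilon>0$, we have $|X|\le C_\varepsilon e^{\varepsilon t}Y$ for all $t>0$. Unless stated otherwise, such bounds are uniform in $|x|\ge1$. Put
$$W_\sigma=|x|^{-\sigma}\langle\xi\rangle^{-d}.$$
For $0\le\sigma<d$, let $\mathcal E_\sigma$ be the class of functions on $\{t>0,\ |x|\ge1\}$ of the form
$$\chi(\xi)\sum_{\nu<\sigma}a_\nu(t,\xi)+v(t,x),\qquad a_\nu\in C\big((0,\infty);\mathcal H_\nu\big),\quad\|a_\nu\|\preceq R^{-\sigma},\quad v\preceq W_\sigma.$$
The definitions give
$$R^{-\gamma}U\in\mathcal E_\sigma\qquad\text{if }U\in\mathcal P_\gamma[t]\text{ and }\gamma\ge\sigma.\tag{4.1}$$

For a formal solution, set $V^\sigma=\sum_{\gamma<\sigma}R^{-\gamma}U_\gamma(t,\xi)$. With $m=\min(|x|,R)\ge1$, we have
$$R^{-\gamma}U_\gamma\preceq m^{-\gamma}\langle\xi\rangle^{-d}.\tag{4.2}$$
For $\sigma>0$, expand $f(V^\sigma)$ about $U_0$ by Taylor's formula, to a high order. The remainder, and every product of total order at least $\sigma$, is $\preceq m^{-\sigma}\langle\xi\rangle^{-2d}\le W_\sigma$. So (3.2) and (3.5) give
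$$V^\sigma_t-f(V^\sigma)+\sum_{\gamma<\sigma}R^{-\gamma}AU_{\gamma-\beta}\preceq W_\sigma.\tag{4.3}$$

**Proposition 4.1.** *For every $\sigma\in[0,d)$ there is a formal solution of order $\sigma$ with the following properties.*

*(i) $u-V^\sigma\in\mathcal E_\sigma$. In particular, $u$ has tails $T_\nu(t)=\tau_\nu u$ for $\nu<\sigma$.*

*(ii) The function $K_\sigma=A_{\rm f}u+A_{\rm n}\big(\chi\sum_{\nu<\sigma}T_\nu\big)$ has tails for $\nu<\sigma$, and*
$$\Big(\partial_t+\frac\nu d\Big)T_\nu=-\tau_\nu K_\sigma,\qquad T_\nu(0+)=0.\tag{4.4}$$

*Proof.* For $\sigma=0$ all sums are empty, and the statement is (1.3). We assume the statement for some $\sigma<N$ and prove it for any $\sigma'\in(\sigma,\sigma+\beta)$. Finitely many such steps reach any exponent below $N+\beta=d$.

Write
$$u=V^\sigma+\chi a+v,\qquad a=\sum_{\nu<\sigma}a_\nu,\qquad\|a_\nu\|\preceq R^{-\sigma},\qquad v\preceq W_\sigma.$$
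The bound on $v$ also holds for $0<|x|\le1$. Indeed, there $\chi=0$, $u\le1$, and $R^{-\gamma}U_\gamma\preceq|x|^{-\sigma}$ for $\gamma<\sigma$.

**Step 1: the far jumps.** Define
$$g=\sum_{\gamma<\sigma'}R^{-\gamma}AU_{\gamma-\beta}-(Au-A_{\rm n}v).\tag{4.5}$$
Only known profiles occur here, because $\sigma'-\beta<\sigma$. We have
$$g=-\sum_{\sigma'-\beta\le\gamma<\sigma}R^{-\gamma-\beta}AU_\gamma-A(\chi a)-A_{\rm f}v.$$
The first two terms lie in $\mathcal E_{\sigma'}$ by Lemma 3.2 and (4.1).

For the third, note that $v(t,R\xi)\preceq R^{-\sigma}|\xi|^{-\sigma}\langle\xi\rangle^{-d}$. Apply Lemma 3.1 with exponents $(a,s,s')=(\sigma,\sigma,\sigma')$. The tails of $A_{\rm f}v$ are $\preceq R^{-\sigma-\beta}$, and they are continuous in $t$ by dominated convergence. The remainder is $\preceq|x|^{-\sigma-\beta}$ for $|\xi|\le1$, and $\preceq R^{-\sigma-\beta}|\xi|^{-d-\sigma'}$ for $|\xi|\ge1$.

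Thus $g\in\mathcal E_{\sigma'}$. Put $b_\nu=\tau_\nu g$, so that $\|b_\nu\|\preceq R^{-\sigma'}$.

For fixed $t$, (3.1) gives, as $|\xi|\to\infty$,
$$Au-A_{\rm n}v-K_\sigma=A_{\rm n}\Big(V^\sigma-\chi\sum_{\nu<\sigma}\tau_\nu V^\sigma\Big)=O(|\xi|^{-d-\sigma-\beta}).$$
Hence $K_\sigma$ has tails for all $\nu<\sigma'$, and they equal those of $Au-A_{\rm n}v$. For $\sigma\le\nu<\sigma'$, we *define* $T_\nu$ by (4.4).

**Step 2: choice of the free parameters.** Extend the formal solution to order $\sigma'$ and write $V=V^{\sigma'}$. For $\nu<\sigma'$, set $\tilde a_\nu=T_\nu-\tau_\nu V$. By (3.6), (4.4) and (4.5),
$$\Big(\partial_t+\frac\nu d\Big)\tilde a_\nu=b_\nu.$$
Therefore, for some constant $k_\nu\in\mathcal H_\nu$,
$$\tilde a_\nu(t)=R^{-\nu}k_\nu-\int_t^\infty e^{\nu(s-t)/d}\,b_\nu(s)\,ds.$$
The integral is $\preceq R^{-\sigma'}$, since $\nu<\sigma'$. We can arrange that every $k_\nu$ vanishes.

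- If $\nu<\sigma$, then $\tilde a_\nu=a_\nu-\tau_\nu(V-V^\sigma)$ has norm $\preceq R^{-\sigma}$. This forces $k_\nu=0$.
- If $\nu=\sigma=0$, Lemma 3.1 gives $\tau_0K_0=-e^{-t}\big(\int u\,dy\big)J$. So $T_0(t)\to MJ$ by the definition of $M$. Also $\tau_0V\to MJ$. Thus $k_0=0$.
- If $\sigma\le\nu<\sigma'$ and $\nu>0$, we use the free parameter of $U_\nu$. For $\gamma<\sigma'$, the right side of (3.6) is already fixed. Adding $h$ to this parameter therefore adds $h$ to $\tau_\nu U_\nu$ and changes no other tail of any $U_\gamma$ with $\gamma<\sigma'$. It replaces $k_\nu$ by $k_\nu-h$, so we take $h=k_\nu$.

Now $\|\tilde a_\nu\|\preceq R^{-\sigma'}$. Put
$$\tilde a=\sum_{\nu<\sigma'}\tilde a_\nu,\qquad w=u-V-\chi\tilde a.$$
We will show that $w\preceq W_{\sigma'}$.

**Step 3: the equation for $w$.** Let $\mu=\int_0^1f'(V+s(u-V))\,ds$, which is bounded. By (1.3) and (4.2),
$$|\mu-1|\le C_1|\xi|^{-d}.\tag{4.6}$$
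By homogeneity of the $\tilde a_\nu$,
$$(\chi\tilde a)_t=\chi\tilde a+\chi\sum_{\nu<\sigma'}b_\nu-\tfrac1d(\xi\cdot\nabla\chi)\tilde a.$$
Combine this with (1.1), with (4.3) at order $\sigma'$, and with (4.5). We obtain
$$w_t+A_{\rm n}w-\mu w=(\mu-1)\chi\tilde a+\tfrac1d(\xi\cdot\nabla\chi)\tilde a-A_{\rm n}(v-w)+\mathcal R,\qquad \mathcal R\preceq W_{\sigma'}.$$
The first two terms on the right vanish for $|\xi|\le1$ and are $\preceq R^{-\sigma'}|\xi|^{-2d}$. Hence they are $\preceq W_{\sigma'}$.

In $v-w$, the tails of order below $\sigma$ cancel:
$$v-w=\sum_{\sigma\le\gamma<\sigma'}R^{-\gamma}\Big(U_\gamma-\chi\sum_{\nu<\sigma}\tau_\nu U_\gamma\Big)+\chi\sum_{\sigma\le\nu<\sigma'}\tilde a_\nu.$$
Thus $D_x^2(v-w)\preceq|x|^{-2}W_\sigma$ for $|x|\ge1/2$. By (3.1), $A_{\rm n}(v-w)\preceq W_{\sigma+\beta}\le W_{\sigma'}$. We have proved
$$w_t+A_{\rm n}w-\mu w\preceq W_{\sigma'}.\tag{4.7}$$
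Also $w\preceq1$. Since $T_\nu(0)=0$ and $u_0$ has compact support, for large $|x|$ we have
$$w(0,x)=-\Big(V-\sum_{\nu<\sigma'}\tau_\nu V\Big)(0,x)=O(|x|^{-d-\sigma'}).\tag{4.8}$$

**Step 4: the maximum principle.** Fix $\eta\in(0,1)$. Let $D=\{t>0,\ |x|>LR^\eta\}$, where $L\ge2$ is large and $\operatorname{supp}u_0\subset B_{L/2}$.

There is $\varepsilon_0\in(0,1)$ such that, for all large $L$, we have $\mu\le0$ on $D\cap\{|\xi|\le\varepsilon_0\}$. To see this, note that $R\ge L$ on this set. So, for small $\varepsilon_0$ and large $L$, both $U_0$ and $u$ are close to $1$ there, the latter by Theorem 1. By (4.2), $|V-U_0|\le C_\eta L^{-\min(1,\beta)}$ there as well. The claim follows from $f'(1)<0$.

Regard $\chi$ as a function of the radius and put $\bar\mu(r)=(1+C_1r^{-d})\chi(2r/\varepsilon_0)$. By the claim and (4.6), $\mu\le\bar\mu(|\xi|)$ in $D$. Define
$$Z=e^{\eta t}|x|^{-\sigma'}\exp\Big(-d\int_0^{|\xi|}\bar\mu(r)\frac{dr}r\Big)\asymp e^{\eta t}W_{\sigma'}.$$
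Then $Z_t=(\eta+\bar\mu)Z$. By (3.1), $|A_{\rm n}Z|\le C|x|^{-\beta}Z$, with $C$ independent of $L$. Fix $L$ so large that
$$Z_t+A_{\rm n}Z-\mu Z\ge\tfrac\eta2Z\quad\text{in }D.$$

On $\{1\le|x|\le LR^\eta\}$ we have $Z\ge c\,e^{\eta(1-\sigma'/d)t}$, and $\sigma'<d$. Using $w\preceq1$, (4.7) and (4.8), choose $C_2$ so that both functions $Y=\pm w-C_2Z$ satisfy:

- $Y\le0$ on $\{1\le|x|\le LR^\eta\}$;
- $Y(0,x)\le0$ for $|x|\ge L$;
- $Y_t+A_{\rm n}Y-\mu Y\le0$ in $D$.

Also $Y\to0$ as $|x|\to\infty$, uniformly on bounded time intervals.

Suppose $Y$ is positive somewhere in $D\cap\{t\le t_1\}$, and take $C_3>\sup|\mu|$. Then $e^{-C_3t}Y$ attains a positive maximum over $\overline D\cap\{t\le t_1\}$, necessarily at a point of $D$. At that point $Y_t\ge C_3Y$. Also $A_{\rm n}Y\ge0$ there, because $A_{\rm n}$ only involves points with $|y|\ge|x|/2\ge1$. This contradicts the differential inequality.

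Hence $|w|\le C_2Z$ for $|x|\ge1$. Since $\eta$ is arbitrary, $w\preceq W_{\sigma'}$.

This proves (i) for $\sigma'$ and shows that the $T_\nu$, $\nu<\sigma'$, are the tails of $u$. Finally,
$$K_{\sigma'}-K_\sigma=A_{\rm n}\Big(\chi\sum_{\sigma\le\nu<\sigma'}T_\nu\Big)=O(|\xi|^{-d-\sigma-\beta}).$$
So $\tau_\nu K_{\sigma'}=\tau_\nu K_\sigma$ for $\nu<\sigma'$, and (ii) follows. ∎

By uniqueness of asymptotic expansions, the $U_\gamma$ do not depend on $\sigma$. The proof also shows that, when $\sigma<N$, equation (4.4) holds for all $\nu<\sigma+\beta$.

## 5. Proof of Theorem 2

Proposition 4.1(i), with an exponent between $\max(\sigma,\max\Lambda)$ and $d$, gives (1.4).

By Theorem 1, for large $t$ there is a fixed annulus $C^{-1}\le|\xi|\le C$ such that $u>\lambda$ on its inner side and $u<\lambda$ on its outer side. Let $V=\sum_{\gamma\in\Lambda}R^{-\gamma}U_\gamma$, and take $\sigma\in(1,d)$. On a slightly larger annulus, $u-V=O(R^{-\sigma})$, and all its $x$-derivatives are bounded. Interpolation on unit balls gives
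$$\nabla_x(u-V)=O(R^{-\sigma(1-1/k)})\quad\text{for every }k\ge2.$$
Taking $k$ large, we find that $u(t,R\,\cdot)\to U_0$ in $C^1$ on the annulus. By (3.2), its radial derivative is eventually bounded above by a negative constant. Thus $E_\lambda(t)$ is a smooth radial graph. Moreover, $r_\lambda/R$ differs by $O(R^{-\sigma})$ from the root $s$, near $P_0(\omega)$, of
$$\sum_{\gamma\in\Lambda}R^{-\gamma}U_\gamma(t,s\omega)=\lambda.$$

Regard the finitely many quantities $t^kR^{-\gamma}$, with $\gamma>0$ and $k\le\gamma/\beta$, as independent small parameters. By the implicit function theorem, $s$ is a smooth function of these parameters and of $\omega$. Its Taylor expansion gives (1.5). ∎

The same expansion shows that, for $\gamma>0$,
$$P_\gamma=\frac{P_0}{d\,f(\lambda)}\,U_\gamma(t,P_0\omega)+\widetilde P_\gamma.\tag{5.1}$$
Here $\widetilde P_\gamma$ is a linear combination of products of at least two factors $\partial_r^{k_i}U_{\gamma_i}(t,P_0\omega)$, with $\gamma_i>0$ and $\sum\gamma_i=\gamma$. When $J$ is radial, the coefficients are constants.

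## 6. Proof of Theorem 3

Now $J=c_\beta|\xi|^{-d}$, so $P_0$ is constant and $\rho=P_0R$.

Let $\Pi_n$ be the projection onto spherical harmonics of degree $n$, acting on each sphere centred at $0$. For $N=1$, $\Pi_0$ and $\Pi_1$ give the even and odd parts. Each $\Pi_n$ is an average of the action of $O(N)$ against a bounded function. It therefore preserves our spaces and radial bounds, and commutes with $A$, $A_{\rm n}$, $A_{\rm f}$, $\mathcal L_\gamma$ and $\tau_\nu$.

### 6.1 The angular structure

We have $\Pi_n\mathcal H_\nu=0$ for $n>\nu$. It follows that
$$\Pi_nU_\gamma=0\qquad\text{for }n>\gamma.\tag{6.1}$$
Indeed, by induction the right side of (3.5) contains only harmonics of degree at most $\gamma$, and then uniqueness in Lemma 3.3 applies to $\Pi_nU_\gamma$.

**Lemma 6.1.** *Let $1\le n\le N$ be an integer with $\Pi_nF_n=0$. Then $\Pi_nU_n=\phi h_n/(MJ)$, where*
$$h_n(\xi)=\frac{(-1)^n}{n!}\int_0^\infty e^{-t}\int(y\cdot\nabla)^nJ(\xi)\;\Pi_nu(t,y)\,dy\,dt.$$
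*The integral converges absolutely.*

*Proof.* By (3.5) and (6.1), $\mathcal L_n\Pi_nU_n=0$. By Lemma 3.3, $\Pi_nU_n=\phi h_n/(MJ)$ for some $h_n\in\mathcal H_n$. Proposition 4.1(i), with an exponent above $n$, together with (6.1), gives $h_n=\lim_{t\to\infty}R^n\Pi_nT_n(t)$.

Choose $\sigma\ge0$ with $n-\beta<\sigma<n$. The projection $\Pi_n$ annihilates $V^\sigma$ and all tails of order below $\sigma$. Hence $\Pi_nu\preceq W_\sigma$ for all $x\ne0$, and $\Pi_nK_\sigma=A_{\rm f}\Pi_nu$. In particular,
$$\int|y|^n|\Pi_nu|\,dy\preceq R^{N+n-\sigma},\qquad N+n-\sigma<d.$$
This proves absolute convergence. Equation (4.4) holds for $\nu=n<\sigma+\beta$. With Lemma 3.1 it gives
$$\partial_t\big(R^n\Pi_nT_n\big)=\frac{(-1)^n}{n!}\,e^{-t}\int(y\cdot\nabla)^nJ(\xi)\,\Pi_nu(t,y)\,dy.$$
Integrate in time, using $T_n(0)=0$. ∎

By (6.1), $F_1$ is radial. Also $\int y\,\Pi_1u=\mathrm{pv}\!\int y\,u$. Lemma 6.1 therefore shows that $x_*$ is well defined and that
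$$h_1=-M\,x_*\cdot\nabla J.$$
Translating $u_0$ translates $x_*$ by the same vector. Indeed, at fixed $t$, shifting the ball $B_L$ in the principal value changes the integral by $O(L^{N-d})\to0$.

**We may thus assume $x_*=0$.** Then $\Pi_1U_1=0$, and $U_\gamma$ is radial for every $\gamma\le1$.

### 6.2 Proof of (a)

In (1.5), the terms with $\gamma>1$ and the error are $O(e^{-\delta t})$. By (5.1), the terms with $\gamma\le1$ are independent of $\omega$. These exponents are the multiples of $\beta$ in $[0,1]$, together with $1$.

If $1$ is not a multiple of $\beta$, then $F_1$, $U_{1-\beta}$ and $\widetilde P_1$ all vanish, and $\mathcal H_1$ contains no nonzero radial function. So $U_1=0$ by Lemma 3.3, and $P_1=0$. Since $t=d\log\rho+\mathrm{const}$, we obtain the stated form of the expansion.

Let $\beta\le1$. By Lemmas 3.1 and 3.2, $\tau_\beta AU_0=MJ_1$. When $\beta=1$, first derivatives of $J$ do not occur in this tail because $AU_0$ is even. Write $U_\beta=tU'+U''$. Equations (3.5) and (3.6) give $\mathcal L_\beta U'=0$ and $\tau_\beta U'=-MJ_1$. Hence
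$$U'=-\phi\,\frac{J_1}J=-\frac{c_{2\beta}}{c_\beta}\,\phi\,|\xi|^{-\beta}.$$
By (5.1), this term contributes $-\frac{c_{2\beta}}{c_\beta}\frac td\rho^{1-\beta}$ to the radius. This identifies the leading coefficient of $q_1$.

### 6.3 Proof of (b)

Every nonradial profile has order greater than $1$. So, for $\gamma\le2$, each product in $F_\gamma$ or $\widetilde P_\gamma$ has at most one nonradial factor. That factor has order below $2$. By (6.1), these products contain only harmonics of degree at most $1$.

In particular, Lemma 6.1 applies with $n=2$, and it shows that $Q$ is well defined. (For $N=1$, $Q=0$ trivially.) With $\omega=\xi/|\xi|$, we have
$$(y\cdot\nabla)^2J=\frac{J}{|\xi|^2}\big(d(d+2)(y\cdot\omega)^2-d|y|^2\big),\qquad\int|y|^2\,\Pi_2u\,dy=0.$$
Therefore
$$\Pi_2U_2=\frac{d(d+2)}2\,\frac{\phi\,Q(\omega)}{|\xi|^2}.$$
Since $d>2$, formulas (1.5), (5.1) and (6.1) give
$$r_\lambda(t,\omega)=\bar r(t)+z(t)\cdot\omega+\frac{d+2}{2\rho}Q(\omega)+o(1/\rho),$$
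where $\bar r\sim\rho$ and $z(t)\to0$.

For any centre $z'=z'(t)\to0$, it follows that
$$|r_\lambda\omega-z'|=\bar r+(z-z')\cdot\omega+\frac{d+2}{2\rho}Q(\omega)+o(1/\rho).\tag{6.2}$$
Taking $z'=z$ gives the upper bound for $\mathrm w_\lambda$.

Conversely, $E_\lambda(t)$ is within Hausdorff distance $o(1)$ of a large sphere centred at $0$. So any shell of width $o(1)$ containing it has centre $z'=o(1)$. Averaging (6.2) over $\pm\omega$ removes the linear term and gives the matching lower bound.

Finally, let $u_0$ be the indicator of $\{\sum y_i^2/l_i^2\le1\}$ with $l_1>l_2$. Then $u$ is even in each coordinate, and $x_*=0$. Put
$$w(t,y)=u(t,y_1,y_2,y_3,\dots)-u(t,y_2,y_1,y_3,\dots),\qquad y_\pm=(y_1\pm y_2)/\sqrt2.$$
Let $\mathcal C$ be the cone of bounded functions $g$ that are odd in each of $y_+$ and $y_-$ and satisfy $y_+y_-g\ge0$. Then $w(0,\cdot)$ is a nonzero element of $\mathcal C$. Moreover, $w_t+Aw=\mu w$, where $\mu$ is bounded and even in each of $y_\pm$.

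The Gaussian kernel factorizes in these coordinates. So the heat semigroup preserves $\mathcal C$, and for nonzero data it makes $y_+y_-g$ strictly positive wherever $y_+y_-\neq0$. By subordination, the same is true of $e^{-tA}$. For $C\ge\sup|\mu|$, Picard iteration gives $e^{Ct}w(t)-e^{-tA}w(0)\in\mathcal C$. Hence $(y_1^2-y_2^2)w>0$ almost everywhere for $t>0$, and
$$Q(e_1)-Q(e_2)=\frac1{2M}\int_0^\infty e^{-t}\int(y_1^2-y_2^2)\,w\,dy\,dt>0.$$

### 6.4 Proof of (c)

Here $d=2$, $\Lambda=\{0,1\}$, $c_1=1/\pi$ and $H(\lambda)=\lambda/(1-\lambda)$. With $\kappa=\sqrt{M/\pi}$,
$$U_0=\frac{\kappa^2}{\kappa^2+\xi^2},\qquad P_0=\kappa\sqrt{\frac{1-\lambda}\lambda}.$$
The profile $U_0$ is a multiple of the Poisson kernel, so $AU_0=(2U_0^2-U_0)/\kappa$. By (3.2), $\mathcal L_1U_0=U_0^2-\frac12U_0$. Thus $-2U_0/\kappa$ solves $\mathcal L_1U=-AU_0$, and its tail $\tau_1$ is zero.

Since $J_1=0$, the space $\mathcal H_1$ contains only odd functions. The profile $U_1$ is even, so $\tau_1U_1=0$ as well. Lemma 3.3 gives $U_1=-2U_0/\kappa$. By (5.1),
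$$P_1=\frac{P_0}{2\lambda(1-\lambda)}\cdot\Big(-\frac{2\lambda}\kappa\Big)=-\frac1{\sqrt{\lambda(1-\lambda)}}.$$
Formula (1.5) now gives (c). ∎
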